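\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\range}{range}

\begin{document}

\title[Finite-sample cluster-robust inference]{Finite-Sample Cluster-Robust Inference in the Presence of Arbitrary Cluster-Level Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster-robust $t$-tests are justified by letting the number of clusters grow. With a fixed number of Gaussian clusters of unknown and unequal variances, Student critical values are known to be valid for one mean (Bakirov and Sz\'ekely, 2006). For a difference of two means, Ibragimov and M\"uller (2016) established validity for up to 50 clusters per group, with a numerical step, and left the general case open. This paper settles it for all group sizes and all levels $\alpha\le 2\Phi(-\sqrt3)\approx0.083$, the widest range possible. The result extends to any contrast of any number of groups, and to a test that is more powerful than theirs when the group sizes differ. For a coefficient in an arbitrary clustered regression, we prove that $z/\{1-(1+z^2)\eta\}^{1/2}$ is a valid critical value for the ordinary sandwich $t$-ratio, where $z$ is the normal critical value and $\eta<1/(1+z^2)$ is a leverage computed from the design. Both proofs replace the heterogeneous clusters by one randomly indexed cluster.
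\end{abstract}

\maketitle

\section{Introduction}

Many experiments enroll thousands of individuals but only a few dozen schools, markets or hospitals. Members of a cluster may influence one another, and the treatment effect may vary from one cluster to the next. For micro-randomized trials (MRTs), Shi, Wu and Dempsey~\cite{SWD} deal with both problems by making the cluster the unit of analysis. They describe a cluster through a randomly indexed member and reduce its data to one equally weighted, treatment-centered score. Interference and effect heterogeneity are then absorbed into the variance of that score. As with other sandwich methods~\cite{LZ}, the resulting intervals are justified as the number of clusters tends to infinity.

With a fixed number of clusters, the score variances cannot be estimated, and a critical value must work for all of them at once. Even for Gaussian scores, a complete answer at conventional levels has been available only for a single mean. This paper settles the two-sample problem left open in~\cite{IM16}, together with its extension to all contrasts of group means (Theorem~\ref{thm:groups}). It also gives a closed-form critical value for general regressions that is valid in finite samples and tends to the normal one as the leverage tends to zero (Theorem~\ref{thm:reg}). The argument has two steps. Collapsing clusters to scores, as in~\cite{SWD} and other sandwich methods, removes the within-cluster dependence. A random index, drawn among the clusters, then removes the heterogeneity of the variances.

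\section{Preliminaries}

\subsection{Clustered Linear Models}\label{sec:model}

Cluster $m=1,\dots,M$ contributes a response vector $Y_m=X_m\theta+\epsilon_m$, where the design matrix $X_m$ is fixed or conditioned on.

\begin{assumption}\label{ass:gauss}\normalfont
The errors $\epsilon_m\sim N(0,\Sigma_m)$ are independent across clusters. The covariance matrices $\Sigma_m$ are unknown and unrestricted.
\end{assumption}

In particular, a Gaussian cluster-level random treatment effect is allowed, with a different variance in each cluster. Throughout, $Z$ is standard normal and
\[
0<\alpha\le\alpha_0:=\P(Z^2>3)=0.08326\ldots .
\]
The two-sided critical values $z$ and $c_\nu$ are defined by $\P(|Z|>z)=\P(|t_\nu|>c_\nu)=\alpha$, so that $c_\nu^2\ge z^2\ge3$.

\subsection{Estimands and Inferential Methods: A Review}\label{sec:review}

The target is $\tau=\ell^\top\theta$. Given known positive definite weight matrices $\Omega_m$, let $Q=\sum_mX_m^\top\Omega_mX_m$ be invertible and put $\hat\theta=Q^{-1}\sum_mX_m^\top\Omega_mY_m$. With $a_m=\Omega_mX_mQ^{-1}\ell$, the estimate and its sandwich variance are
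\begin{equation}\label{eq:sandwich}
\hat\tau=\ell^\top\hat\theta,\qquad \hat V=\sum_m\hat\xi_m^2,\qquad \hat\xi_m=a_m^\top(Y_m-X_m\hat\theta).
\end{equation}
An important special case has one estimate per cluster and $K$ groups of clusters, where group $g$ contains $q_g\ge2$ clusters with a common mean. When the variances are constant within groups, this is the Behrens--Fisher problem. For $K=2$, Mickey and Brown~\cite{MB} justify Welch's statistic with $\min(q_1,q_2)-1$ degrees of freedom. Banerjee~\cite{Ban} lets each group keep its own critical value.

Much less is known when every cluster has its own variance. For $K=1$, Bakirov and Sz\'ekely~\cite{BS} proved that Student's test is valid at levels $\alpha\le\alpha_0$; this is the basis of the method of~\cite{IM10}. For $K=2$, Bakirov~\cite{Bak} treated very small levels. Ibragimov and M\"uller~\cite{IM16} then proved validity of the $\min(q_1,q_2)-1$ rule for $q_1,q_2\le50$ and a grid of levels up to $0.083$ (up to $0.10$ when $q_1,q_2\le14$). One step of their proof is a numerical comparison for each triple $(\alpha,q_1,q_2)$, and they expect the conclusion to hold beyond the cases checked. Randomization tests~\cite{CRS,Hag} offer an alternative for one group or two, but do not determine the size of the $t$-test.

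For general designs, the degrees-of-freedom corrections of~\cite{BM,IK} are approximations under a working covariance model. P\"otscher and Preinerstorfer~\cite{PP} give conditions under which size-controlling critical values exist for heteroskedastic regressions, and compute them by numerical maximization over the variances. Hansen~\cite{Han} bounds the jackknife $t$-ratio by a Cauchy variable, which gives the critical value $12.7$ at the $5\%$ level however large $M$ is. We know of no earlier closed-form critical value for general designs that is valid under Assumption~\ref{ass:gauss} and approaches $z$.

\subsection{Motivating Example}\label{sec:motex}

The Intern Health Study~\cite{NeCamp}, as analyzed in~\cite{SWD}, randomized 1,562 medical interns in 24 specialties. The specialties contain between 1 and 333 interns, so specialty-specific estimates differ greatly in precision. Asking whether the effect of notifications depends on the type of specialty means comparing a few small groups of such estimates. With three or more types, or with a continuous specialty-level moderator, the Student bounds reviewed above do not apply.

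\section{A Cluster-Level Representation of the Rejection Probability}

\subsection{From Clusters to Scores}\label{sec:scores}

Define the score of cluster $m$ as $\xi_m=a_m^\top\epsilon_m$. The scores are independent centered normal variables, and $\hat\tau-\tau=\sum_m\xi_m$. Let $L$ be the matrix with rows $a_m^\top X_m$, and let $P$ be the orthogonal projection of $\R^M$ onto its column space. Since $\hat\xi=\xi-L(\hat\theta-\theta)$,
\begin{equation}\label{eq:vtilde}
\hat V\ \ge\ \tilde V:=\|(I-P)\hat\xi\|^2=\|(I-P)\xi\|^2 .
\end{equation}
Thus the $\Sigma_m$ enter the pair $(\hat\tau-\tau,\tilde V)$ only through $M$ scalar variances. We call $\eta=\max_mP_{mm}$ the \emph{score leverage}. It depends only on the design, the weights and $\ell$.

After rescaling the scores, each probability to be bounded has the form
\begin{equation}\label{eq:R}
R=\P\{(b^\top\xi)^2>\xi^\top(I-P)\xi\},\qquad \xi_m\sim N(0,x_m)\text{ independent},
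\end{equation}
for a vector $b$, an orthogonal projection $P$ and variances $x_m\ge0$. Write $P=UU^\top$, where $U$ has orthonormal columns. For $s>0$, set
\[
y_m(s)=\frac{s}{s+x_m},\qquad r_m=1-y_m(1)=\frac{x_m}{1+x_m},\qquad D(s)=\diag\{y_m(s)\},
\]
and
\begin{equation}\label{eq:h}
h(s)=\max_{\gamma\in\range P}\Big[\sum_m\{1-y_m(s)\}(b_m+\gamma_m)^2-\|\gamma\|^2\Big].
\end{equation}
Let $S=\sin^2\Theta$, with $\Theta$ uniform on $(0,\pi/2)$.

\begin{lemma}\label{lem:rep}
If $R>0$, the variances can be multiplied by a common constant, which leaves $R$ unchanged, so that $h(1)=1$ and $R=\E[F(S)^{-1/2}]$, where
\begin{equation}\label{eq:F}
F(s)=\frac{s}{1-s}\,\{h(s)-1\}\,\det\{U^\top D(s)U\}\prod_my_m(s)^{-1}.
\end{equation}
The determinant is $1$ if $P=0$.
\end{lemma}

Integral representations of this kind underlie~\cite{Bak,BS,IM16}, where they are used to locate the least favorable variances. We avoid that search.

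\subsection{A Randomly Indexed Cluster}

For real $k>\max(1,\rho)$ and $\rho>0$, define
\begin{equation}\label{eq:Psi}
\Psi(k,\rho)=\P\Big(\frac{kZ^2}{Z^2+\chi^2_{k-1}}>\rho\Big),\qquad \Psi(\infty,\rho)=\P(Z^2>\rho),
\end{equation}
with $Z$ and $\chi^2_{k-1}$ independent. For integer $k$, this is the probability that $(\sum\xi_m)^2>\rho\sum\xi_m^2$ for $k$ scores of \emph{equal} variance. It is a Student tail probability:
\begin{equation}\label{eq:rho}
\Psi\{N,\rho(N,c)\}=\P(|t_{N-1}|>c),\qquad \rho(N,c):=\frac{Nc^2}{N-1+c^2}.
\end{equation}

\begin{lemma}\label{lem:index}
In the setting of Lemma~\ref{lem:rep}, let $J$ be a random index with $\P(J=m)=w_m$, supported on $\{m:x_m>0\}$. For $w_m>0$, let $\rho_m>1$ and $k_m=\rho_m/r_m$. If
\begin{equation}\label{eq:need}
F(s)\ge\prod_{m:\,w_m>0}y_m(s)^{-w_m(k_m-1)}\qquad(0<s<1),
\end{equation}
then $\log R\le\E[\log\Psi(k_J,\rho_J)]$.
\end{lemma}

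In words, we draw one cluster and replace the study by $k_J$ homogeneous copies of it. Proofs of Lemmas~\ref{lem:rep} and~\ref{lem:index} are in Appendix~\ref{app:rep}.

\subsection{Averaging over the Index}

The number of copies $k_J$ is random and need not be an integer. The next lemma shows that only its mean matters.

\begin{lemma}\label{lem:avg}
Let $q\ge2$ be an integer, let $N\ge q$ be real, and put $\rho=\rho(N,c_{q-1})$. Then $\rho\ge1.95$. If $k_J>\rho$ takes finitely many values and $\E[k_J]\le N$, then
\[
\E[\log\Psi(k_J,\rho)]\le\log\P(|t_{N-1}|>c_{q-1})\le\log\alpha .
\]
Moreover, $\rho(q,c_{q-1})\le z^2$.
\end{lemma}

The proof, in Appendix~\ref{app:avg}, shows that $\log\Psi(k,\rho)$ is concave in $1/(k-1)$ for every $\rho\ge1.95$.

\section{Inference}

\subsection{Contrasts of Group Means}

\begin{assumption}\label{ass:groups}\normalfont
The clusters are partitioned into $K\ge1$ groups of sizes $q_g\ge2$, and $g(m)$ is the group of cluster $m$. The cluster-level estimates $\hat\beta_m\sim N(\mu_{g(m)},\sigma_m^2)$ are independent, with arbitrary $\sigma_m\ge0$.
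\end{assumption}

Let $\bar\beta_g$ and $\hat\sigma_g^2$ be the sample mean and the sample variance (with divisor $q_g-1$) in group $g$. For a nonzero $\ell\in\R^K$, put $\tau=\sum_g\ell_g\mu_g$ and $\hat\tau=\sum_g\ell_g\bar\beta_g$.

\begin{thm}\label{thm:groups}
Under Assumption~\ref{ass:groups}, for every $\alpha\le\alpha_0$,
\begin{equation}\label{eq:groups}
\sup_{\sigma_1,\dots,\sigma_M}\ \P\bigg\{(\hat\tau-\tau)^2>\sum_{g=1}^Kc_{q_g-1}^2\,\frac{\ell_g^2\hat\sigma_g^2}{q_g}\bigg\}=\alpha .
\end{equation}
The supremum is attained when the variances are equal and positive in one group with $\ell_g\neq0$, and zero elsewhere.
\end{thm}

Theorem~\ref{thm:groups} is proved in Appendix~\ref{app:groups}. The interval has the form proposed in~\cite{Ban} for homogeneous groups; the theorem says that it needs no widening when every cluster has its own variance. Stratified comparisons, factorial interactions and differences in differences of group means are all covered. The case $K=1$ is the theorem of~\cite{BS}, which the proof does not use.

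\subsection{Connection to the Standard Two-Sample Analysis}

Replacing each $c_{q_g-1}$ by the largest of them can only shrink the event in~\eqref{eq:groups}. Equality still holds when all the variance is placed on the smallest group. This answers the question left open in~\cite{IM16}.

\begin{corollary}\label{cor:IM}
Under Assumption~\ref{ass:groups} with $K=2$ and $\mu_1=\mu_2$, for all $q_1,q_2\ge2$ and all $\alpha\le\alpha_0$,
\[
\sup_{\sigma_1,\dots,\sigma_M}\ \P\Big\{|\bar\beta_1-\bar\beta_2|>c_{\min(q_1,q_2)-1}\big(\hat\sigma_1^2/q_1+\hat\sigma_2^2/q_2\big)^{1/2}\Big\}=\alpha .
\]
\end{corollary}

When $q_1\ne q_2$, the rejection region of Theorem~\ref{thm:groups} strictly contains that of Corollary~\ref{cor:IM}. It therefore gives a more powerful test of the same size.

\begin{remark}[The range of levels]\label{rmk:range}
For any $\alpha>\alpha_0$, both conclusions fail once the groups are large enough; see Appendix~\ref{app:groups}. The threshold is thus the same as the one-sample threshold of~\cite{BS}. Larger levels can be valid for particular small groups, as in~\cite{IM16}, and our results do not address these.
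\end{remark}

\subsection{General Regression Coefficients}

We now return to the model of Section~\ref{sec:model}, with an arbitrary design.

\begin{thm}\label{thm:reg}
Let $P$ be any orthogonal projection of $\R^M$ with $N=M-\rank P\ge2$. Put $\eta=\max_mP_{mm}$ and $\rho=\rho(N,c_{N-1})$. Suppose that $\alpha\le\alpha_0$ and $(1+\rho)\eta<1$, and let
\[
\kappa=\frac{\rho}{1-(1+\rho)\eta}.
\]
Then, for independent centered normal $\xi_m$ with arbitrary variances,
\begin{equation}\label{eq:reg}
\P\Big\{\Big(\sum_m\xi_m\Big)^2>\kappa\,\|(I-P)\xi\|^2\Big\}\le\alpha .
\end{equation}
In particular, under Assumption~\ref{ass:gauss} and with $P$ as in Section~\ref{sec:scores}, the intervals $\hat\tau\pm(\kappa\tilde V)^{1/2}$ and $\hat\tau\pm(\kappa\hat V)^{1/2}$ have coverage at least $1-\alpha$. The conclusions also hold with $z^2$ in place of $\rho$, provided that $(1+z^2)\eta<1$.
\end{thm}

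The proof is in Appendix~\ref{app:reg}. Taking clusters of size one gives a finite-sample guarantee for the usual heteroskedasticity-robust $t$-ratio.

\begin{remark}[Distance from optimality]\label{rmk:opt}
Consider the mean of $q$ scores with equal variances. Here $\eta=1/q$ and $(\hat\tau-\tau)/\hat V^{1/2}$ is distributed as $t_{q-1}/(1-\eta)^{1/2}$. So no valid critical value that depends on $\eta$ alone can be smaller than
\[
c_{1/\eta-1}\,(1-\eta)^{-1/2}=z\{1+(z^2+3)\eta/4+O(\eta^2)\}
\]
at these values of $\eta$. Theorem~\ref{thm:reg} gives $z\{1+(z^2+1)\eta/2+O(\eta^2)\}$. Its excess over $z$ has the optimal order in $\eta$. At the $5\%$ level, the leading constant is within a factor $1.42$ of the best possible.
\end{remark}

\begin{remark}[Imposing the null]
To test $\tau=\tau_0$, compute scores $\tilde\xi_m=a_m^\top(Y_m-X_m\tilde\theta)$ at any $\tilde\theta$ with $\ell^\top\tilde\theta=\tau_0$. Let $P_0$ project onto $\{L\delta:\ell^\top\delta=0\}$. The rows of $L$ sum to $\ell^\top$, so under the null $\sum_m\tilde\xi_m=\sum_m\xi_m$ and $(I-P_0)\tilde\xi=(I-P_0)\xi$. Hence~\eqref{eq:reg} gives a valid test based on $P_0$, whose leverage is at most that of $P$.
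\end{remark}

\begin{remark}[Heavy tails]
Both theorems are uniform over the variances. By conditioning, they extend to scores $\xi_m=\sigma_mZ_m$, where the $Z_m$ are independent standard normal and the random vector $(\sigma_m)$ is independent of them. This includes Student, Laplace and symmetric stable scores, and common volatility shocks.
\end{remark}

\section{Numerical Comparison}

Table~\ref{tab:cv} evaluates the formulas at the $5\%$ level; no simulation is involved. Up to $\eta=0.05$, the guarantee of Theorem~\ref{thm:reg} costs less than $5\%$ in width relative to the lower bound of Remark~\ref{rmk:opt}. The Cauchy bound of~\cite{Han} requires $12.7$ jackknife standard errors in every column, although it has the advantage of needing no condition on the leverage.

\begin{table}[h]
\caption{Critical values for the sandwich $t$-ratio at level $5\%$.}
\label{tab:cv}
\begin{tabular}{lcccc}
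\toprule
Score leverage $\eta$ & 0.01 & 0.02 & 0.05 & 0.10\\
\midrule
Sufficient for every design (Theorem~\ref{thm:reg}, with $z^2$) & 2.01 & 2.06 & 2.25 & 2.73\\
Necessary for some design (Remark~\ref{rmk:opt}) & 1.99 & 2.03 & 2.15 & 2.38\\
\bottomrule
\end{tabular}
\end{table}

For Theorem~\ref{thm:groups}, take groups of $4$ and $20$ clusters that contribute equally to the estimated variance. The rule of~\cite{IM16} uses $c_3=3.18$ standard errors. Theorem~\ref{thm:groups} uses $\{(c_3^2+c_{19}^2)/2\}^{1/2}=2.69$, which gives an interval $15\%$ shorter.

\section{Application: Micro-Randomized Trials with Few Clusters}

The equal cluster weights of~\cite{SWD} keep the score leverage small. Suppose that the only regressor is the centered treatment, and that $X_m^\top X_m$ is proportional to the cluster size $G_m$. Weighting individuals equally gives
\[
\eta=\frac{\max_mG_m^2}{\sum_mG_m^2}\ge\frac{\max_mG_m}{\sum_mG_m}.
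\]
For the sizes in Section~\ref{sec:motex}, this is at least $333/1562=0.213$, which exceeds the limit $1/(1+\rho)=0.210$ of Theorem~\ref{thm:reg} at the $5\%$ level. The weights $\Omega_m=I/G_m$ give $\eta=1/24$ and the critical value $2.17$, against the exact value $2.11$ from Theorem~\ref{thm:groups}.

In an MRT, treatments may depend on past outcomes, so exact normality is not to be expected. It is enough that the cluster-specific estimates of the excursion effect~\cite{Boruvka,SWD} be asymptotically normal, with the number of clusters held fixed.

\begin{corollary}\label{cor:asym}
Fix the groups. Suppose that, for some constants $d_n>0$, the variables $d_n(\hat\beta_m^{(n)}-\mu_{g(m)})$ converge jointly in distribution to independent centered normal variables. Suppose also that at least one limit with $\ell_{g(m)}\neq0$ is nondegenerate. Then the interval defined by~\eqref{eq:groups} has limiting coverage at least $1-\alpha$.
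\end{corollary}

The proof is in Appendix~\ref{app:groups}. As an example, suppose that the cluster-specific effects are independent Gaussian deviations from their group means, and that each is estimated consistently as follow-up lengthens. Then the condition holds with $d_n=1$, whatever the interference within clusters.

\section{Discussion}

We have bounded the size of cluster-robust $t$-tests for a fixed number of arbitrarily heterogeneous Gaussian clusters. For contrasts of group means, both the worst-case size and the range of levels are exact. For general regressions the answer is incomplete in two ways: the constant multiplying $\eta$ is not shown to be optimal, and the leverage must be below about $0.2$ at the $5\%$ level. A natural question is whether the lower bound of Remark~\ref{rmk:opt} is itself a valid critical value for every design with $\eta\le1/2$. Joint tests of several restrictions also remain open. Their quadratic forms have several positive eigenvalues, so Lemma~\ref{lem:rep} does not apply.

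\appendix

\section{Technical Details}\label{app:rep}

Craig's formula~\cite{Craig} states that $\P(Z^2>v)=\E[e^{-v/(2S)}]$ for $v\ge0$. Together with the Laplace transform of the chi-squared distribution, it gives
\begin{equation}\label{eq:craig}
\P(Z^2>x\chi^2_\nu)=\E[(1+x/S)^{-\nu/2}]\qquad(x\ge0,\ \nu>0).
\end{equation}
Take $x=c^2/\nu$. Since $(1+v/\nu)^\nu$ increases in $\nu$ for $v>0$, the probability $\P(|t_\nu|>c)$ decreases in $\nu$.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
Let $\Lambda=\diag(x_m)$, $a=\Lambda^{1/2}b$ and $B=\Lambda^{1/2}(I-P)\Lambda^{1/2}$. Then $R=\P\{\zeta^\top(aa^\top-B)\zeta>0\}$ for a standard normal vector $\zeta$. As $B$ is positive semidefinite, $aa^\top-B$ has at most one positive eigenvalue, and it has one because $R>0$. Rescale $\Lambda$ so that the eigenvalues are $1,-\lambda_2,\dots,-\lambda_M$, with $\lambda_i\ge0$. By Craig's formula,
\[
R=\P\Big(Z_1^2>\sum_{i\ge2}\lambda_iZ_i^2\Big)=\E\Big[\prod_{i\ge2}(1+\lambda_i/S)^{-1/2}\Big].
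\]
Computing $\det\{I-(aa^\top-B)/s\}$ in two ways gives
\begin{equation}\label{eq:det}
(1-1/s)\prod_{i\ge2}(1+\lambda_i/s)=\det(I+B/s)\,\{1-a^\top(sI+B)^{-1}a\}.
\end{equation}
Now $sI+B=(sI+\Lambda)-\Lambda^{1/2}UU^\top\Lambda^{1/2}$ and $\Lambda^{1/2}(sI+\Lambda)^{-1}\Lambda^{1/2}=I-D$, where $D=D(s)$. The determinant lemma and the Woodbury identity yield
\begin{align*}
\det(I+B/s)&=\det(U^\top DU)\prod_my_m^{-1},\\
a^\top(sI+B)^{-1}a&=b^\top(I-D)b+b^\top(I-D)U(U^\top DU)^{-1}U^\top(I-D)b .
\end{align*}
The last expression is the maximum over $v$ of
\[
b^\top(I-D)b+2v^\top U^\top(I-D)b-v^\top U^\top DUv,
\]
which is~\eqref{eq:h} with $\gamma=Uv$. So $a^\top(sI+B)^{-1}a=h(s)$. Equation~\eqref{eq:det} gives $h(1)=1$ at $s=1$, and $\prod_{i\ge2}(1+\lambda_i/s)=F(s)$ for $s<1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:index}]
By~\eqref{eq:need} and H\"older's inequality,
\[
R\le\E\Big[\prod_{w_m>0}y_m(S)^{w_m(k_m-1)/2}\Big]\le\prod_{w_m>0}\Big(\E\big[y_m(S)^{(k_m-1)/2}\big]\Big)^{w_m}.
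\]
Since $r_m=\rho_m/k_m<1$, we have $k_m>\rho_m>1$ and $x_m=\rho_m/(k_m-\rho_m)$. By~\eqref{eq:craig}, the $m$th expectation is $\P(Z^2>x_m\chi^2_{k_m-1})=\Psi(k_m,\rho_m)$.
\end{proof}

The proofs of both theorems also use the identity
\begin{equation}\label{eq:diff}
\{1-y_m(s)\}-r_m=\frac{1-s}{s}\,r_m\,y_m(s).
\end{equation}

\section{Proof of Lemma~\ref{lem:avg}}\label{app:avg}

Fix $\rho>0$, put $\beta=\rho-1$, and define $H(\varepsilon)=\log\Psi(1+1/\varepsilon,\rho)$ for $\varepsilon\ge0$ with $\beta\varepsilon<1$.

\medskip\noindent\textbf{Step 1: a decomposition.}
Let $\nu=1/\varepsilon$ and $k=\nu+1$. The variable in~\eqref{eq:Psi} has density
\[
\frac{\Gamma(k/2)}{\sqrt{\pi k}\,\Gamma(\nu/2)}\,v^{-1/2}(1-v/k)^{\nu/2-1},\qquad0<v<k .
\]
In its integral over $(\rho,k)$, substitute $1-v/k=(1-\rho/k)e^{-\varepsilon u}$ with $u>0$. Equivalently,
\begin{equation}\label{eq:v}
v=v(\varepsilon,u)=1+\beta e^{-\varepsilon u}+\int_0^ue^{-\varepsilon t}\,dt .
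\end{equation}
This gives
\[
\Psi(k,\rho)=\sqrt{\frac{1+\varepsilon}{2\pi}}\ \frac{\Gamma\{(\nu+1)/2\}}{\sqrt{\nu/2}\,\Gamma(\nu/2)}\ \Big(\frac{1-\beta\varepsilon}{1+\varepsilon}\Big)^{1/(2\varepsilon)}\int_0^\infty e^{-u/2}v^{-1/2}\,du .
\]
The digamma function satisfies $\psi(x+\frac12)-\psi(x)-\frac1{2x}=\frac12\int_0^\infty e^{-xt}\tanh(t/4)\,dt$. Integrating this over $x>\nu/2$ evaluates the logarithm of the gamma ratio. We obtain $H=H_1+H_2+H_3-\frac12\log(2\pi)$, where
\begin{align*}
H_1&=\frac12\log(1+\varepsilon)-\frac12\int_0^\infty e^{-2t}\,\frac{\tanh(\varepsilon t)}{t}\,dt,\\
H_2&=-\frac12\int_{-1}^{\beta}\frac{dt}{1-\varepsilon t},\qquad
H_3=\log\int_0^\infty e^{-u/2}\,v(\varepsilon,u)^{-1/2}\,du .
\end{align*}
At $\varepsilon=0$ we have $v=\rho+u$, and the same formula gives $\log\P(Z^2>\rho)$. The function $v$ increases in $u$ from $v(\varepsilon,0)=\rho$, because $\partial_uv=(1-\beta\varepsilon)e^{-\varepsilon u}$. Its $\varepsilon$-derivatives are bounded by polynomials in $u$. Hence all three terms may be differentiated under the integral, including at $\varepsilon=0$.

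\medskip\noindent\textbf{Step 2: $H$ is concave if $\rho\ge1.95$.}
Here $\beta\ge0.95$, so $\varepsilon<1.06$. Since $|\tanh''|\le4/(3\sqrt3)$ and $\int_0^\infty te^{-2t}dt=1/4$,
\[
H_1''\le-\frac1{2(1+\varepsilon)^2}+\frac1{6\sqrt3}<-0.117+0.097<0 .
\]
Next, $H_2''=-\int_{-1}^\beta t^2(1-\varepsilon t)^{-3}dt$. Pair $t$ with $-t$ for $|t|\le\min(\beta,1)$, and use $(1-x)^{-3}+(1+x)^{-3}\ge2$ for $|x|<1$. This gives
\[
H_2''\le-\tfrac13\{\beta^3+\min(\beta,1)^3\}.
\]

For $H_3$, equation~\eqref{eq:v} shows that $v(\cdot,u)$ is the Laplace transform of the positive measure $\delta_0+\beta\delta_u+\mathrm{Leb}_{[0,u]}$. So $f=-\frac12\log v$ is concave in $\varepsilon$, and
\[
0\le\partial_\varepsilon f\le\partial_\varepsilon f\big|_{\varepsilon=0}=\frac u2\cdot\frac{\beta+u/2}{1+\beta+u}\le\frac{\vartheta u}{2},\qquad \vartheta=\max\Big(\frac12,\frac{\beta}{1+\beta}\Big).
\]
Let $\tilde\E$ denote expectation under the density proportional to $e^{-u/2}v^{-1/2}$ on $u>0$. Since $v^{-1/2}$ decreases in $u$, Chebyshev's covariance inequality shows that $\tilde\E[u^2]$ is at most the second moment of an exponential variable with mean $2$, which is $8$. Therefore
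\[
H_3''=\tilde\E[\partial_\varepsilon^2f]+\widetilde{\mathrm{Var}}(\partial_\varepsilon f)\le\tilde\E[(\partial_\varepsilon f)^2]\le2\vartheta^2 .
\]
If $0.95\le\beta\le1$, then $2\vartheta^2=\frac12<\frac23\beta^3$. If $\beta\ge1$, then $2\vartheta^2\le\beta/2<(\beta^3+1)/3$. In both cases $H_2''+H_3''<0$, so $H$ is concave.

\medskip\noindent\textbf{Step 3: the slope at zero.}
For every $\rho>0$, we have $H_1'(0)=\frac14$ and $H_2'(0)=\frac14(1-\beta^2)$. At $\varepsilon=0$,
\[
\partial_\varepsilon v=-(\beta u+u^2/2)=-\tfrac12(v^2-2v+1-\beta^2).
\]
With $C=\int_\rho^\infty e^{-v/2}v^{-1/2}dv$, it follows that
\[
4C\,H'(0)=\int_\rho^\infty e^{-v/2}\{v^{1/2}-\beta^2v^{-1/2}+(1-\beta^2)v^{-3/2}\}\,dv .
\]
The integrand is the derivative of $-2e^{-v/2}\{v^{1/2}+(1-\beta^2)v^{-1/2}\}$. Hence
\begin{equation}\label{eq:slope}
H'(0)=\frac{e^{-\rho/2}\sqrt\rho\,(3-\rho)}{2C}.
\end{equation}
In particular, $H$ is nonincreasing if $\rho\ge3$.

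\medskip\noindent\textbf{Step 4: conclusion.}
Let $c=c_{q-1}$ and $\rho=\rho(N,c)$. Since $c>1$, the function $\rho(N,c)$ increases in $N$, so $\rho\ge\rho(q,c)$. There are three cases:
\begin{itemize}
\item if $q=2$, then $c=\cot(\pi\alpha/2)$ and $\rho(2,c)=2\cos^2(\pi\alpha/2)>1.96$;
\item if $q=3$, then $\Psi(3,x)=1-\sqrt{x/3}$ gives $\rho(3,c)=3(1-\alpha)^2>2.5$;
\item if $q\ge4$, then $c^2\ge3$ gives $\rho(q,c)\ge3q/(q+2)\ge2$.
\end{itemize}
So $\rho\ge1.95$ and $H$ is concave.

Put $\varepsilon_N=1/(N-1)$. By~\eqref{eq:rho} and $N\ge q$,
\[
H(\varepsilon_N)=\log\P(|t_{N-1}|>c)\le\log\alpha\le\log\alpha_0 .
\]
We claim that $H$ is nonincreasing to the right of $\varepsilon_N$. For $\rho\ge3$ this is Step~3. For $\rho<3$ we have $H(0)>\log\alpha_0\ge H(\varepsilon_N)$, and the claim follows from concavity. Now let $\varepsilon_J=1/(k_J-1)$. Jensen's inequality gives $\E[\varepsilon_J]\ge1/(\E[k_J]-1)\ge\varepsilon_N$, and then
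\[
\E[\log\Psi(k_J,\rho)]=\E[H(\varepsilon_J)]\le H(\E[\varepsilon_J])\le H(\varepsilon_N).
\]

It remains to show that $\rho(q,c)\le z^2$. This is clear if $q\le z^2$, because $\rho(q,c)<q$. Otherwise, Step~3 applied at $z^2\ge3$ gives $\Psi(q,z^2)\le\Psi(\infty,z^2)=\alpha=\Psi\{q,\rho(q,c)\}$, and $\Psi(q,\cdot)$ is strictly decreasing on $(0,q)$. \qed

\section{Proof of Theorem~\ref{thm:groups}}\label{app:groups}

The case of equality is Student's theorem, so only the upper bound needs proof.

\medskip\noindent\textbf{Reduction.}
Put $\kappa_g=c_{q_g-1}^2q_g/(q_g-1)$. For $m$ in group $g$, let
\[
\xi_m=\kappa_g^{1/2}\ell_g(\hat\beta_m-\mu_g)/q_g,\qquad b_m=\kappa_g^{-1/2}.
\]
Let $P$ project onto the vectors that are constant within groups. Then $b^\top\xi=\hat\tau-\tau$, and $\xi^\top(I-P)\xi$ is the sum in~\eqref{eq:groups}. So the probability to be bounded is $R$ in~\eqref{eq:R}. Assume $R>0$, and normalize as in Lemma~\ref{lem:rep}.

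Let $\bar y_g(s)$ be the average of $y_m(s)$ over group $g$. Then $\det(U^\top DU)=\prod_g\bar y_g(s)$. The maximization in~\eqref{eq:h} separates over groups and gives
\[
h(s)=\sum_gh_g(s),\qquad h_g(s)=\frac{q_g}{\kappa_g}\Big\{\frac1{\bar y_g(s)}-1\Big\}.
\]

\medskip\noindent\textbf{The random index.}
Define
\[
w_m=\frac{r_m}{\kappa_g\,\bar y_g(1)}\quad(g=g(m)),\qquad W_g=\sum_{m:\,g(m)=g}w_m=h_g(1).
\]
Since $h(1)=1$, the $w_m$ are the probabilities of a random index $J$, and $w_m>0$ exactly when $x_m>0$. By~\eqref{eq:diff},
\[
h_g(s)-h_g(1)=\frac{q_g\{\bar y_g(1)-\bar y_g(s)\}}{\kappa_g\,\bar y_g(1)\,\bar y_g(s)}=\frac{1-s}{s}\sum_{m:\,g(m)=g}\frac{w_m\,y_m(s)}{\bar y_g(s)} .
\]
Substitute this into~\eqref{eq:F}. Apply the inequality of arithmetic and geometric means, first to $J$ and then to each $\bar y_g$:
\begin{align*}
F&=\prod_my_m^{-1}\ \prod_g\bar y_g\ \ \E\Big[\frac{y_J}{\bar y_{g(J)}}\Big]\\
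&\ge\prod_my_m^{-1+w_m}\prod_g\bar y_g^{\,1-W_g}\ \ge\ \prod_my_m^{-(e_{g(m)}-w_m)},\qquad e_g:=\frac{q_g-1+W_g}{q_g}.
\end{align*}
Factors with $w_m=0$ equal one. So~\eqref{eq:need} holds with $k_m=e_{g(m)}/w_m$.

\medskip\noindent\textbf{The homogeneous problems.}
Fix a group with $W_g>0$, and put
\[
N_g=1+\frac{q_g-1}{W_g}\ \ge\ q_g .
\]
From $W_g=h_g(1)$ we get $\bar y_g(1)=q_g/(q_g+\kappa_gW_g)$. Hence, for each $m$ in the group with $w_m>0$,
\[
\rho_m=k_mr_m=e_g\kappa_g\bar y_g(1)=\frac{(q_g-1+W_g)\,c_{q_g-1}^2}{q_g-1+W_g\,c_{q_g-1}^2}=\rho(N_g,c_{q_g-1}).
\]
This value is common to the group, and it exceeds $1$. Moreover,
\[
\E[k_J\mid g(J)=g]=\sum_{m:\,g(m)=g,\ w_m>0}\frac{e_g}{W_g}\le\frac{q_ge_g}{W_g}=N_g .
\]
Lemma~\ref{lem:avg}, applied conditionally on $g(J)=g$, gives $\E[\log\Psi(k_J,\rho_J)\mid g(J)=g]\le\log\alpha$. Averaging over $g$ and applying Lemma~\ref{lem:index} gives $R\le\alpha$. \qed

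\begin{proof}[Proof of Remark~\ref{rmk:range}]
Let $\alpha_0<\alpha<1$, so that $0<z^2<3$. By~\eqref{eq:slope} with $\rho=z^2$, there is an integer $k>3$ with $\Psi(k,z^2)>\alpha$. Let all groups have size $q\geq k$. Give $k$ clusters of one group with $\ell_g\ne0$ the same positive variance, and set all other variances to zero. The rejection event is then $(\sum\xi_m)^2>\rho(q,c_{q-1})\sum\xi_m^2$, with sums over these $k$ clusters. Its probability $\Psi\{k,\rho(q,c_{q-1})\}$ tends to $\Psi(k,z^2)>\alpha$ as $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:asym}]
The interval fails to cover exactly when a fixed quadratic form in the variables $d_n(\hat\beta_m^{(n)}-\mu_{g(m)})$ is positive. If the limiting variances are $\sigma_m^2$, the limiting form has mean
\[
\sum_m\big(1-c_{q_{g(m)}-1}^2\big)\,\ell_{g(m)}^2\sigma_m^2/q_{g(m)}^2<0 .
\]
It is therefore a nonzero polynomial in independent standard normal variables, and it vanishes with probability zero. The continuous mapping theorem and Theorem~\ref{thm:groups} complete the proof.
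\end{proof}

\section{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

Multiplying the scores by $\kappa^{1/2}$ puts~\eqref{eq:reg} in the form~\eqref{eq:R}, with $b_m=\kappa^{-1/2}$ for all $m$. Assume $R>0$, and normalize as in Lemma~\ref{lem:rep}.

\medskip\noindent\textbf{The random index.}
Let $\gamma$ attain the maximum in~\eqref{eq:h} at $s=1$. Put $u=b+\gamma$ and $\omega=1+\|\gamma\|^2$. The equation $h(1)=1$ reads $\sum_mr_mu_m^2=\omega$, so
\[
w_m=r_mu_m^2/\omega
\]
defines the law of a random index $J$. For $s<1$, use the same $\gamma$ as a trial vector in~\eqref{eq:h}. By~\eqref{eq:diff} and $\omega\ge1$,
\begin{equation}\label{eq:hlow}
\frac{s}{1-s}\{h(s)-1\}\ge\sum_mr_mu_m^2\,y_m(s)=\omega\,\E[y_J(s)]\ge\prod_my_m(s)^{w_m}.
\end{equation}

\medskip\noindent\textbf{The determinant.}
We use the standard argument for the Gaussian case of the geometric Brascamp--Lieb inequality; see~\cite{Barthe}. Let $U_A$ be the square submatrix of $U$ with rows in $A$, where $|A|=\rank P$. By the Cauchy--Binet formula,
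\[
\det(U^\top DU)=\sum_A\det(U_A)^2\prod_{m\in A}y_m .
\]
Setting all $y_m=1$ shows that the weights $\det(U_A)^2$ sum to one. Differentiating in $y_m$ at that point shows that the sets containing $m$ have total weight $P_{mm}$. The inequality of arithmetic and geometric means then gives $\det(U^\top DU)\ge\prod_my_m^{P_{mm}}$. Together with~\eqref{eq:F} and~\eqref{eq:hlow},
\begin{equation}\label{eq:Flow}
F(s)\ge\prod_my_m(s)^{-(1-P_{mm}-w_m)} .
\end{equation}

\medskip\noindent\textbf{The homogeneous problems.}
Since $\gamma=P\gamma$, we have $|\gamma_m|\le P_{mm}^{1/2}\|\gamma\|$. The Cauchy--Schwarz inequality gives
\[
u_m^2\le\big(\kappa^{-1/2}+\eta^{1/2}\|\gamma\|\big)^2\le(\kappa^{-1}+\eta)\,\omega .
\]
For $w_m>0$, set $\rho_m=\rho$ and $k_m=\rho/r_m$. By the choice of $\kappa$,
\begin{equation}\label{eq:wk}
w_mk_m=\rho u_m^2/\omega\le\rho(\kappa^{-1}+\eta)=1-\eta\le1-P_{mm}.
\end{equation}
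Thus $1-P_{mm}-w_m\ge w_m(k_m-1)$ when $w_m>0$. When $w_m=0$, the factor in~\eqref{eq:Flow} is at least one. As $y_m\le1$, inequality~\eqref{eq:Flow} implies~\eqref{eq:need}. Summing~\eqref{eq:wk} gives $\E[k_J]\le\sum_m(1-P_{mm})=N$. Lemma~\ref{lem:index} and Lemma~\ref{lem:avg}, with $q=N$, now give $R\le\alpha$.

The coverage statements follow from~\eqref{eq:reg} and~\eqref{eq:vtilde}. Finally, $\rho\le z^2$ by Lemma~\ref{lem:avg}, and $\kappa$ increases with $\rho$. So $z^2$ may be used in place of $\rho$. \qed

\end{document}
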